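\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\mathrel{\triangleq}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rs}{R^\star}
\newcommand{\Rm}{R_{\msf{MC}}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Order Optimality of Multi-Chunk Deduplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-chunk deduplication cuts a data stream into short chunks and replaces
whole runs of repeated chunks by single pointers. Niesen introduced this
scheme and bounded its loss against the optimal code for a source of randomly
repeated blocks. This paper gives a short, self-contained proof of that
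bound, with an explicit constant and for every number of blocks. The proof
rests on the observation that the words of a classical non-overlapping code
force a chunk boundary wherever they occur. A single quantity, the number of
bits not enclosed by such words within their block, then controls both the
data stored twice and the number of pointers. A few additional lines show
that the scheme is order optimal under weaker conditions than those given by
Niesen.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Motivation}

Large storage systems hold many copies of the same long pieces of data.
Deduplication saves space by cutting the data into chunks and storing each
distinct chunk once. Long chunks tend to straddle the ends of the repeated
pieces, and short chunks require many pointers. Niesen~\cite{niesen} proposed
\emph{multi-chunk} deduplication to escape this tradeoff: the chunks are
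short, but one pointer can stand for many consecutive chunks. His main
result, \cite[Theorem~3]{niesen}, bounds the ratio between the expected
output length of this scheme and that of the best prefix-free code.

The proof in \cite[Appendix~F]{niesen} has several components. It estimates
the heads and the tails of the source blocks separately, using waiting-time
formulas for patterns, a stopping time, and Wald's equation. It prices each
type of chunk, appealing to a comparison with an encoder that splits its
runs. It compares sampling with and without replacement to control accidental
repeats. It then imports a block-by-block entropy calculation from
\cite[Appendices~A and~C]{niesen} and tunes the chunk length in two parameter
regimes. Our purpose is to show that most of this can be avoided.

\subsection{Summary of Contributions}

We prove \cite[Theorem~3]{niesen} for the same source and the same encoder.
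Beyond elementary probability and basic properties of entropy, no outside
result is used. The simplification comes from three changes.
\begin{itemize}
\item \emph{Synchronization by non-overlapping words.} We use a set of words,
    called markers, that force a chunk boundary and cannot overlap. Both ends
    of a block are then handled by one inequality, which says that the
    probabilities of disjoint events sum to at most one.
\item \emph{Counting runs instead of pricing chunks.} We make the minimum
    chunk length at least as large as any header the encoder writes. It then
    suffices to count the places where the actual encoder can start a run.
    No modified encoder appears, the number of boundary chunks needs no
    probabilistic estimate of its own, and one choice of chunk length serves
    all regimes.
\item \emph{Entropy by conditioning.} The theorem tolerates a logarithmic
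    loss per block, so the order and the lengths of the blocks can be
    revealed for free. The blocks' contents are then nearly uniform, and
    their entropy can be read off directly.
\end{itemize}
Separately, we remove the negative term from the denominator of the bound,
which enlarges the range in which it gives order optimality. The results
of~\cite{niesen} on fixed-length and variable-length deduplication are
neither used nor reproved.

\subsection{Related Work}

Chunking at content-defined positions goes back to~\cite{manber} and was
applied to deduplication in~\cite{lbfs}. The source model, the scheme, and
the theorem studied here are from~\cite{niesen}. We also keep several ideas
of the original proof: isolating the chunks that do not depend on neighboring
blocks, resynchronizing at an anchor that follows a long anchor-free stretch,
excluding accidental repeats of logarithmic length by a union bound, and
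paying for the unknown parsing with the entropy of the block lengths.

Later information-theoretic work concerns inexact repeats. Generalized
deduplication is analyzed in~\cite{vestergaard}. Random substitutions are
treated in~\cite{lou}, which also bounds the entropy of its source by a
single conditioning. For a constant number of edits per block,
\cite{lou_isit,motamen} report that multi-chunk deduplication stays within a
constant factor of the entropy. We have not had access to the proofs in these
last two papers. Our comparisons are with~\cite{niesen}, which contains the
only earlier proof of the theorem known to us.

Read backwards, our markers are the words of the non-overlapping code of
Gilbert~\cite{gilbert} and Levenshtein~\cite{levenshtein}; see
\cite[Construction~1]{blackburn}. We count them as in
\cite[Section~3]{blackburn}. Our inequality~\eqref{eq:disjoint} comes from
the first-occurrence decomposition behind Levenshtein's upper bound, as
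presented in \cite[Section~2]{blackburn}. Both facts take only a few lines
and are proved below. What we add is their application to chunking with a
minimum chunk length.

\subsection{Organization}

Section~\ref{sec:setting} recalls the source and the scheme,
Section~\ref{sec:results} states the results, and
Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:proof_main} is the
entire proof of Niesen's theorem. Appendix~\ref{sec:proof_sharp} proves the
strengthening.

\section{Problem Setting}
\label{sec:setting}

All definitions and assumptions in this section are those of~\cite{niesen}.
Logarithms are binary, $\ell(x)$ is the length of the string $x$, and
$x^+\defeq\max\{x,0\}$ for real $x$.

\subsection{Source Description}

Let $\msf{L}_1,\dots,\msf{L}_A$ be independent and identically distributed
positive integers with mean $L$ (written $\E(\msf{L})$ in~\cite{niesen}). It
is assumed that
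\begin{equation}
    \label{eq:assume}
    L/2\leq\msf{L}_a\leq 2L \quad\text{almost surely},
    \qquad 2\leq A\leq 2^{L/2-1}.
\end{equation}
In particular, $L\geq4$. For $a=1,\dots,A$ in turn, the \emph{source symbol}
$\msf{X}_a$ is drawn uniformly from
$\{0,1\}^{\msf{L}_a}\setminus\{\msf{X}_1,\dots,\msf{X}_{a-1}\}$. Write
$\msf{X}\defeq(\msf{X}_1,\dots,\msf{X}_A)$.

Let $\msf{J}=(\msf{J}_1,\dots,\msf{J}_B)$ be uniform on $\{1,\dots,A\}^B$ and
independent of $\msf{X}$. The $b$th \emph{source block} is
$\msf{Y}_b\defeq\msf{X}_{\msf{J}_b}$. The encoder sees only the \emph{source
sequence} $\msf{S}\defeq\msf{Y}_1\msf{Y}_2\cdots\msf{Y}_B$, in which nothing
marks where one block ends and the next begins.

\subsection{Deduplication Scheme}

The scheme has one parameter, a positive integer $M$. The string $0^M$ is
called the \emph{anchor}, and
\begin{equation*}
    m\defeq 2^{M-1}
\end{equation*}
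is the minimum chunk length. The sequence $\msf{S}$ is cut into \emph{chunks}
$\msf{Z}_1,\msf{Z}_2,\dots$ from left to right. Each chunk is the shortest
prefix of the remaining sequence that has at least $m$ bits and ends in the
anchor. If there is no such prefix, the remaining bits form the last chunk. A
chunk is \emph{new} if it differs from all earlier chunks, and the new chunks
are entered into a dictionary.

The encoder writes $\ell(\msf{S})$ and then processes the chunks in
consecutive groups, which we call \emph{runs}. Let $\msf{Z}_c$ be the first
chunk not yet encoded.
\begin{itemize}
\item If $\msf{Z}_c$ is new, the run is the longest sequence of consecutive
    new chunks starting there. The encoder writes the bit $1$, the number of
    chunks in the run, and the chunks themselves.
\item Otherwise, let $\msf{Z}_{\tilde{c}}$ be the first chunk equal to
    $\msf{Z}_c$. The run is the longest sequence
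    $\msf{Z}_c,\msf{Z}_{c+1},\dots$ that agrees term by term with
    $\msf{Z}_{\tilde{c}},\msf{Z}_{\tilde{c}+1},\dots$. The encoder writes the
    bit $0$, the number of chunks in the run, and a pointer to the dictionary
    entry $\msf{Z}_{\tilde{c}}$.
\end{itemize}
A positive integer $k$ is written with a prefix-free code using at most
$2\log k+3$ bits. A pointer into a dictionary with $k$ entries uses at most
$\log k+1$ bits. The resulting code for $\msf{S}$ is prefix free. We denote
its length by $\Rm(\msf{S})$ and its expected length by $\Rm$.

\subsection{Performance Metric}

Let $\Rs$ be the least expected length of a prefix-free code for $\msf{S}$,
so that $H(\msf{S})\leq\Rs\leq\Rm$ \cite[Theorem~5.4.1]{cover}. The scheme is
judged by the ratio $\Rm/\Rs$. It is \emph{order optimal} if this ratio stays
bounded as $B\to\infty$, where $A$ and the length distribution may vary with
$B$.

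\section{Main Results}
\label{sec:results}

The first result is Niesen's theorem with an explicit constant. A fraction
with denominator zero is read as $+\infty$.

\begin{theorem}
    \label{thm:main}
    Assume~\eqref{eq:assume}, let $B\geq1$, and let $M$ be the least integer
    with $2^{M-1}\geq3\log(2BL)+5$. Then
    \begin{equation}
        \label{eq:additive}
        \Rm-\Rs\leq 700B\log(2BL)
    \end{equation}
    and
    \begin{equation}
        \label{eq:ratio}
        1\leq\frac{\Rm}{\Rs}\leq
        1+\frac{2100B\log(2BL)}
        {\bigl(\min\{A,B\}(L-1)+(B-A)^+\log(A/2)-2B\log(2L)\bigr)^+}.
    \end{equation}
\end{theorem}

The statement of \cite[Theorem~3]{niesen} is~\eqref{eq:ratio} for the best
anchor length, with the numerator replaced by $O(B\log(ABL))$ as
$B\to\infty$. It follows from Theorem~\ref{thm:main} because $A\geq2$ and
because optimizing $M$ can only decrease $\Rm$.

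Appendix~\ref{sec:proof_main} contains the proof. The difficulty is that,
owing to the minimum chunk length, whether an anchor ends a chunk depends on
where the previous chunk ended. Two copies of a source symbol may therefore
be cut differently. Some words, however, end a chunk in every context.

\begin{example}
    Let $M=4$, so that $m=8$. The word $10000$ ends the current chunk if that
    chunk so far reads $111$, but not if it so far reads $1$. In contrast,
    each of the words $10010000$, $10110000$, $11010000$, and $11110000$ ends
    a chunk whatever precedes it. These four words are the markers for $M=4$.
\end{example}

Between its first and last markers, every copy of a symbol is cut in the same
way. This part of the symbol is stored at most once and, barring accidental
repeats, costs at most one header per copy. The rest of the symbol has
expected length $O(m)$. We have not tuned the constants, but the intermediate
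bounds are of the same quality as the original ones.

\begin{example}
    Take $A=10^5$ and $B=L=10^6$, the running example of~\cite{niesen}. Then
    $m=128$, and on average at least $(1-e^{-10})A$ distinct symbols appear.
    Inequalities~\eqref{eq:upper} and~\eqref{eq:lower1} below give
    $\Rm-\Rs\leq8.4\cdot10^9$ and $\Rs\geq9.9\cdot10^{10}$, so that
    $\Rm\leq1.09\Rs$. The factor obtained in~\cite{niesen} is $1.2$ from the
    closed-form bound and $1.05$ after numerical optimization.
\end{example}

The negative term in the denominator of~\eqref{eq:ratio} pays for the unknown
block boundaries, and it can make the bound vacuous. The second result,
proved in Appendix~\ref{sec:proof_sharp}, removes it.

\begin{theorem}
    \label{thm:sharp}
    Under the hypotheses of Theorem~\ref{thm:main},
    \begin{equation*}
        \frac{\Rm}{\Rs}\leq
        1+\frac{2100B\log(2BL)}{\min\{A,B\}(L-1)+B\log(A/2)}.
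    \end{equation*}
    In particular, multi-chunk deduplication is order optimal whenever
    $A\geq B^\varepsilon$ for a constant $\varepsilon>0$.
\end{theorem}

The corresponding sufficient condition in~\cite{niesen} also requires
$A\leq(1-\varepsilon)B$ and $L\leq A^{\varepsilon/3}$.

\begin{example}
    For $A=L=\sqrt{B}$, the denominator of~\eqref{eq:ratio} is zero. Order
    optimality for these parameters is shown in~\cite{niesen} when all
    symbols have the same length. Theorem~\ref{thm:sharp} gives it for every
    length distribution satisfying~\eqref{eq:assume}.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

The chunking rule of multi-chunk deduplication synchronizes on the words of a
Gilbert--Levenshtein code. Once the minimum chunk length is matched to the
header length, Niesen's theorem follows from the frequency of these words, a
union bound on accidental repeats, and two short entropy bounds. The markers
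appear only in the analysis, and the encoder is unchanged.

\appendices

\section{Analysis of Multi-Chunk Deduplication Using Markers
(Proof of Theorem~\ref{thm:main})}
\label{sec:proof_main}

Put $n\defeq2BL$, so that $\ell(\msf{S})\leq n$ and $n\geq8$. The choice of
$M$ gives $M\geq5$ and
\begin{equation}
    \label{eq:m}
    3\log n+5\leq m<6\log n+10<10\log n.
\end{equation}
Call block $b$ \emph{fresh} if
$\msf{J}_b\notin\{\msf{J}_1,\dots,\msf{J}_{b-1}\}$. Let $\msf{D}$ be the
number of fresh blocks and $\msf{F}$ their total length. As $\msf{J}$ is
independent of the lengths, $\E(\msf{F})=L\,\E(\msf{D})$.

Let $\msf{T}\defeq(\msf{J},\msf{L}_1,\dots,\msf{L}_A)$. Given $\msf{T}$, the
tuple $\msf{X}$ is uniform over all tuples of distinct strings with the
prescribed lengths, since the number of choices at each draw depends only on
the lengths. This has two consequences.
\begin{itemize}
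\item[(i)] Given $\msf{T}$, each $\msf{X}_a$ is uniform on
    $\{0,1\}^{\msf{L}_a}$, by symmetry.
\item[(ii)] Given $\msf{T}$ and any collection of the other symbols, each
    value of $\msf{X}_a$ has probability at most $2^{1-\msf{L}_a}$. Indeed,
    all the other symbols together exclude fewer than
    $A\leq2^{\msf{L}_a-1}$ values.
\end{itemize}

\subsection{Markers}

A \emph{marker} is a word of length $m$ of the form $1u10^M$, where $u$
contains no anchor. Wherever a marker occurs in a string, \emph{no anchor
ends at any of its first $m-1$ bits}. Such an anchor could not cover the
leading $1$, so it would lie inside the marker, whose only anchor is its
suffix.

It follows that two occurrences of markers never overlap, for the anchor of
the earlier one would end at one of the first $m-1$ bits of the later one. It
also follows that every marker in $\msf{S}$ ends a chunk. The chunk
containing the marker's first bit cannot end before the marker's last bit,
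and at that bit it has length at least $m$ and ends in the anchor.

Consider the markers lying entirely within a block. The \emph{core} of the
block starts just after the first of them and ends with the last of them; it
is empty if there are fewer than two. Both ends of a core are chunk
boundaries, and chunking restarts at each boundary. Hence \emph{a core
consists of whole chunks of length at least $m$, and the cores of equal
blocks consist of the same sequence of chunks}.

Let $\msf{G}$ be the number of bits of $\msf{S}$ outside the cores. To bound
its mean, let $p$ be the probability that $m$ independent fair bits form a
marker. A union bound over the positions of an anchor in $u$ gives
\begin{equation*}
    p\geq2^{-M-2}\bigl(1-m2^{-M}\bigr)=\frac{1}{16m}.
\end{equation*}
Let $q_i$ be the probability that $i$ fair bits contain no marker. In an
infinite sequence of fair bits, the event that the first $i$ bits contain no
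marker and the next $m$ bits form one has probability $q_ip$. Since markers
do not overlap, on this event the first marker starts at bit $i+1$. These
events are therefore disjoint, and
\begin{equation}
    \label{eq:disjoint}
    \sum_{i\geq0}q_i\leq1/p\leq16m.
\end{equation}
Bit $j$ of a block of length $l$ lies in the core if the $j-1$ bits before it
and the $l-j$ bits after it both contain a marker. By~(i), this fails with
probability at most $q_{j-1}+q_{l-j}$. Summing over $j$ and over the blocks
yields
\begin{equation}
    \label{eq:G}
    \E(\msf{G})\leq32mB.
\end{equation}

\subsection{Accidental Repeats}

Let $\mc{E}$ be the event that some $m$ consecutive bits inside a fresh block
also occur at an earlier starting position of $\msf{S}$. Condition on
$\msf{T}$, and fix two starting positions $s<t$ such that the $m$ bits
starting at $t$ lie in a fresh block, equal to $\msf{X}_a$ say. Condition
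also on all other symbols, which fixes every bit before that block. A match
between positions $s$ and $t$ makes each of $m$ bits of $\msf{X}_a$ a copy of
a specified earlier bit. Thus at most $2^{\msf{L}_a-m}$ values of $\msf{X}_a$
produce a match, even if the two windows overlap. By~(ii), the match has
probability at most $2^{1-m}$. There are at most $n^2/2$ pairs $(s,t)$, so
by~\eqref{eq:m},
\begin{equation}
    \label{eq:E}
    \Pp(\mc{E})\leq n^22^{-m}\leq1/n.
\end{equation}

\subsection{Upper Bound on the Rate}

The output consists of the initial length field, one header per run (flag,
chunk count, and possibly a pointer), and the new chunks. The length field
and each header take at most $1+(2\log n+3)+(\log n+1)\leq m$ bits. A new
chunk lies either in the core of a fresh block or outside all cores, since
every other core repeats earlier chunks. Writing $\msf{K}$ for the number of
runs, we obtain
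\begin{equation}
    \label{eq:length}
    \Rm(\msf{S})\leq\msf{F}+\msf{G}+m(\msf{K}+1).
\end{equation}

Suppose that $\mc{E}$ does not occur. Then all chunks in the core of a fresh
block are new, so a run starting in such a core covers the rest of it. In any
other core, the first chunk equal to a given chunk is therefore its
counterpart in the fresh copy of the block. The chunks that follow agree as
well up to the end of the core, so here too a run starting in the core covers
the rest of it. Hence \emph{at most one run starts in each core}. Outside the
cores there are at most $\msf{G}/m+1$ chunks, because only the last chunk of
$\msf{S}$ can be shorter than $m$. Thus $\msf{K}\leq B+\msf{G}/m+1$.

On $\mc{E}$ we use $\msf{K}\leq n$. By~\eqref{eq:G} and~\eqref{eq:E}, it
follows that $\E(\msf{K})\leq33B+2$. Taking expectations
in~\eqref{eq:length} gives
\begin{equation}
    \label{eq:upper}
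    \Rm\leq L\,\E(\msf{D})+m(65B+3).
\end{equation}

\subsection{Lower Bounds on the Entropy}

Given $\msf{T}$, the sequence $\msf{S}$ determines its $\msf{D}$ fresh
blocks. Applying~(ii) to these blocks in turn shows that each value of
$\msf{S}$ has conditional probability at most $2^{\msf{D}-\msf{F}}$. Hence
\begin{equation}
    \label{eq:lower1}
    \Rs\geq H(\msf{S}\mid\msf{T})\geq\E(\msf{F}-\msf{D})
    =(L-1)\E(\msf{D})\geq\tfrac12\min\{A,B\}(L-1).
\end{equation}
For the last step, note that block $b$ is fresh with probability at least
$1-(b-1)/A$, and sum over $b\leq\min\{A,B\}$. Since $\msf{D}\leq B$,
\eqref{eq:upper} and~\eqref{eq:lower1} give
$\Rm-\Rs\leq B+m(65B+3)\leq69mB$. With~\eqref{eq:m}, this
proves~\eqref{eq:additive}.

Given $\msf{X}$, the sequence $\msf{S}$ is a function of $\msf{J}$.
Conversely, $\msf{J}$ can be recovered from $\msf{X}$, $\msf{S}$, and the $B$
block lengths, each of which takes at most $2L$ values. Hence
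\begin{equation}
    \label{eq:lower2}
    \Rs\geq H(\msf{S}\mid\msf{X})
    =B\log A-H(\msf{J}\mid\msf{S},\msf{X})
    \geq B\log A-B\log(2L).
\end{equation}
Adding twice~\eqref{eq:lower1} to~\eqref{eq:lower2} shows that the
denominator in~\eqref{eq:ratio} is at most $3\Rs$.
Dividing~\eqref{eq:additive} by $\Rs$ now proves~\eqref{eq:ratio}.
\hfill\IEEEQED

\section{Analysis of the Unknown Block Boundaries
(Proof of Theorem~\ref{thm:sharp})}
\label{sec:proof_sharp}

We improve the last step of~\eqref{eq:lower2}. Every symbol has at least
$k\defeq\lceil L/2\rceil$ bits. Let $\msf{N}_a$ be the number of symbols,
including $\msf{X}_a$, whose first $k$ bits are those of $\msf{X}_a$. By~(ii)
and~\eqref{eq:assume}, each other symbol is counted with probability at most
$2^{1-k}\leq1/A$. Thus $\E(\msf{N}_a)\leq2$.

From $\msf{S}$, $\msf{X}$, and $\msf{J}_1,\dots,\msf{J}_{b-1}$, we can locate
the start of block $b$ and read its first $k$ bits. This leaves
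$\msf{N}_{\msf{J}_b}$ candidates for $\msf{J}_b$. By Jensen's inequality and
the independence of $\msf{J}_b$ and $\msf{X}$,
\begin{equation*}
    H(\msf{J}_b\mid\msf{S},\msf{X},\msf{J}_1,\dots,\msf{J}_{b-1})
    \leq\E(\log\msf{N}_{\msf{J}_b})
    \leq\log\E(\msf{N}_{\msf{J}_b})\leq1.
\end{equation*}
Summing over $b$ gives $H(\msf{J}\mid\msf{S},\msf{X})\leq B$, and so
$\Rs\geq B\log(A/2)$. Adding twice~\eqref{eq:lower1} shows that the
denominator in Theorem~\ref{thm:sharp} is at most $3\Rs$, and the stated
bound follows from~\eqref{eq:additive}.

Finally, let $A\geq B^\varepsilon$ and $B\to\infty$. If $L\leq B^2$, the
numerator of the bound is $O(B\log B)$ and its denominator is at least
$B(\varepsilon\log B-1)$. If $L>B^2$, the numerator is $O(\sqrt{L}\log L)$
and the denominator is at least $L-1$. The ratio is bounded in both cases.
\hfill\IEEEQED

\begin{thebibliography}{11}

\bibitem{niesen}
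U.~Niesen, ``An information-theoretic analysis of deduplication,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, 2019. Numbering follows
arXiv:1701.04451.

\bibitem{manber}
U.~Manber, ``Finding similar files in a large file system,'' in
\emph{Proc. USENIX Winter Technical Conference}, 1994.

\bibitem{lbfs}
A.~Muthitacharoen, B.~Chen, and D.~Mazi\`eres, ``A low-bandwidth network file
system,'' in \emph{Proc. ACM SOSP}, 2001.

\bibitem{vestergaard}
R.~Vestergaard, Q.~Zhang, and D.~E. Lucani, ``Generalized deduplication:
Bounds, convergence, and asymptotic properties,'' arXiv:1901.02720, 2019.

\bibitem{lou}
H.~Lou and F.~Farnoud, ``Data deduplication with random substitutions,''
arXiv:2107.00490, 2021.

\bibitem{lou_isit}
H.~Lou and F.~Farnoud, ``Asymptotic analysis of data deduplication with a
constant number of substitutions,'' in \emph{Proc. IEEE ISIT}, 2021.

\bibitem{motamen}
S.~Motamen, H.~Lou, and F.~Farnoud, ``Asymptotic analysis of data
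deduplication under a constant edit model,'' arXiv:2611.09842, 2026.

\bibitem{gilbert}
E.~N. Gilbert, ``Synchronization of binary messages,''
\emph{IRE Trans. Inf. Theory}, vol.~6, 1960.

\bibitem{levenshtein}
V.~I. Levenshtein, ``Maximum number of words in codes without overlaps,''
\emph{Probl. Inf. Transm.}, vol.~6, 1970.

\bibitem{blackburn}
S.~R. Blackburn, ``Non-overlapping codes,'' \emph{IEEE Trans. Inf. Theory},
vol.~61, 2015. Numbering follows arXiv:1303.1026.

\bibitem{cover}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\end{thebibliography}

\end{document}
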